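\documentclass{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{restate}[2]{\par\medskip\noindent\textbf{#1~\ref{#2}.}\ \itshape}{\par\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
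\newcommand{\Rep}{\mathrm{Rep}}

\begin{document}

\title{Realization of Frobenius subalgebra posets in tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper solves the analogue, in finite tensor categories, of Watatani's realization problem for intermediate subfactor lattices. Every finite lattice is the full Frobenius subalgebra lattice of a connected commutative Frobenius algebra in a finite symmetric tensor category over $\CC$, and the realization is coherent. More generally, every finite poset with a least and a greatest element occurs. There are also continuous families of Frobenius subalgebras lying over any given projective variety. Thus the poset need be neither a lattice nor finite, which answers both parts of a question of Ghosh and Palcoux. The categories are not semisimple, and the problem for subfactors remains open.

We also give counterexamples to the proposed categorical versions of Ore's and Lagrange's theorems. By a separate argument, the quantum Riemann hypothesis is false in every depth at least three, and false for subfactors in every depth at least four.
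\end{abstract}

\maketitle

\section{Introduction}

An inclusion $N\subseteq M$ of ${\rm II}_1$ factors is \emph{irreducible} if $N'\cap M=\CC$. When its Jones index \cite{Jon83} is finite, Yasuo Watatani \cite{Wat96} proved that its intermediate subfactors form a finite lattice, and he asked which finite lattices arise in this way. We call this the \emph{realization problem}. Every interval in the subgroup lattice of a finite group arises, and Michael Aschbacher \cite{Asc08} realized the hexagon by this route. Feng Xu \cite{Xu09} used loop groups to realize the lattices of height two with an even number of atoms. Finite groups cannot settle the problem: a subgroup interval is the congruence lattice of a finite algebra (see \cite{PP80}), and by the recent preprint \cite{OAI26}, some finite lattice is not of that form.

Mainak Ghosh and Sebastien Palcoux \cite{GP25} carried the subject over to tensor categories. An irreducible subfactor becomes a \emph{connected Frobenius algebra}, and its intermediate subfactors become \emph{Frobenius subalgebras}. Under a weak positivity assumption, they proved that every \emph{coherent} sublattice of the Frobenius subalgebra poset is finite. With Tinhinane Amina Azzouz \cite{AGP26}, they later showed that a connected Frobenius algebra has finitely many separable Frobenius subalgebras. They ask in \cite[\S 9]{GP25} whether, for a connected Frobenius algebra in a tensor category over $\CC$, the whole poset is always a lattice, and whether it is always finite. Without connectedness, both properties already fail for vector spaces, the first by examples of Dave Benson and Will Sawin; see \cite[\S 4.1 and \S 5.3]{GP25}.

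Our first result solves the realization problem in this setting.

\begin{restate}{Theorem}{thm:lattice}
Every finite lattice is the Frobenius subalgebra poset of a connected commutative Frobenius algebra in a finite symmetric tensor category over $\CC$. The algebra can be chosen so that this lattice is coherent.
\end{restate}

In $\Rep(G)$, with $G$ finite, the connected commutative Frobenius algebras are the function algebras on the sets $G/H$, and they yield only the duals of subgroup intervals. The categories of Theorem~\ref{thm:lattice} are obtained from finite groups by adjoining just two odd generators. In these categories, even the lattice axioms impose no restriction. Call a poset \emph{bounded} if it has a least and a greatest element.

\begin{restate}{Theorem}{thm:poset}
Every finite bounded poset is the Frobenius subalgebra poset of a connected commutative Frobenius algebra in a finite symmetric tensor category over $\CC$.
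\end{restate}

Finiteness fails as well. The atoms of the poset can form an affine bundle over any nonempty projective variety (Corollary~\ref{cor:variety}). An algebra of dimension $24$ has an infinite coherent sublattice (Example~\ref{ex:small}), so weak positivity cannot be dropped from the finiteness theorem of \cite{GP25}. In a fusion category, a single extra invariant suffices for universality:

\begin{restate}{Corollary}{cor:fusion}
Every finite bounded poset is the Frobenius subalgebra poset of a commutative Frobenius algebra $A$ with $\dim\Hom(\one,A)=2$ in the representation category of a finite group.
\end{restate}

The proof has three steps. In \S\ref{sec:Frob} we start from the classical Frobenius algebra of a cubic form, whose socle prevents it from being connected. In \S\ref{sec:conn} we use two odd derivations to remove the invariant coming from the socle, while keeping exact control of the subalgebras. In \S\ref{sec:cubic} we use representations of finite groups to merge any finite system of cubic forms into a single one. The theorems then follow in \S\ref{sec:real} and \S\ref{sec:other} from explicit systems.

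The original problem for subfactors is \emph{not} solved here. Our connected algebras have nilpotent ideals and categorical dimension zero, so they are not unitary; see Question~\ref{qu:semisimple}.

In \S\ref{sec:QA} we turn to the quantum arithmetic proposed in \cite[\S 13]{GP25}. The construction above refutes the general forms of Ore's and Lagrange's theorems suggested there. We then consider the quantum Riemann hypothesis $(\mathrm{RH}_d)$, which predicts in particular that $\sigma(X)=O(|X|\log\log|X|)$ in each depth $d$.

\begin{restate}{Theorem}{thm:RH}
The hypothesis $(\mathrm{RH}_d)$ is false in fusion categories for every $d\ge3$, and false for irreducible subfactors for every $d\ge4$.
\end{restate}

All vector spaces are complex and finite-dimensional. Our terminology for tensor categories is that of \cite{EGNO15}.

\section{Frobenius algebra}\label{sec:Frob}

\subsection{Basic material}

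We recall what is needed from \cite[\S 2, \S 3 and \S 11.2]{GP25}.

\begin{definition}
A \emph{Frobenius algebra} in a tensor category is a unital algebra $(X,m,e)$ with a morphism $\epsilon:X\to\one$ such that the pairing $\ev_X:=\epsilon\circ m$ is nondegenerate. It is \emph{connected} if $\dim\Hom(\one,X)=1$. A subobject of $X$ is \emph{nondegenerate} if the restriction of $\ev_X$ to it is.
\end{definition}

The dual $f^*:X\to Y$ of a morphism $f:Y\to X$ between the underlying objects of Frobenius algebras is defined by
\[
\ev_Y\circ(f^*\otimes\id_Y)=\ev_X\circ(\id_X\otimes f).
\]

\begin{definition}
A \emph{Frobenius subalgebra} of $X$ is a Frobenius algebra $Y$ with a unital algebra monomorphism $i:Y\to X$ such that $i^{**}=i$ and $i^*\circ i=\id_Y$. Two of them are identified when they have the same idempotent $b_Y:=i\circ i^*$. The usual order on these idempotents gives the \emph{Frobenius subalgebra poset} of $X$.
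\end{definition}

\begin{lemma}\label{lem:nondeg}
Let $X$ be a Frobenius algebra.
\begin{enumerate}
\item If $X=Y\oplus Y'$, where $Y$ is a unital subalgebra and $\ev_X$ vanishes on $Y\otimes Y'$ and on $Y'\otimes Y$, then $Y$ is a Frobenius subalgebra.
\item If $X$ is commutative in a symmetric tensor category, then its Frobenius subalgebra poset is the set of its nondegenerate unital subalgebras, ordered by inclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The pairing is block diagonal, so $\epsilon\circ i$ makes $Y$ a Frobenius algebra. Let $p:X\to Y$ be the projection along $Y'$. The two vanishing conditions give
\[
\ev_Y\circ(p\otimes\id)=\ev_X\circ(\id\otimes i),\qquad \ev_X\circ(i\otimes\id)=\ev_Y\circ(\id\otimes p).
\]
Hence $i^*=p$ and $i^{**}=i$.

(2) The equality $i^*\circ i=\id_Y$ says that $\ev_Y$ is the restriction of $\ev_X$, so a Frobenius subalgebra is nondegenerate. Conversely, $\ev_X$ is symmetric, so a nondegenerate subobject has a two-sided orthogonal complement, and (1) applies. Since $b_Y$ is the orthogonal projection onto $Y$, the order is inclusion.
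\end{proof}

In the situation of Lemma~\ref{lem:nondeg}(2), a sublattice is \emph{coherent} in the sense of \cite[\S 9]{GP25} if it has a least element, its meet is the intersection, and $Y\cap Z$ and $Y+Z$ are nondegenerate for all its members $Y,Z$.

\subsection{The algebra of a cubic form}\label{sub:A}

Let $G$ be a finite group, $V$ a $G$-module, and $F$ a $G$-invariant symmetric trilinear form on $V$. Consider the graded $G$-module
\[
A=A_0\oplus A_2\oplus A_4\oplus A_6:=\CC 1\oplus V\oplus V^*\oplus\CC\omega .
\]
Give it the graded multiplication with unit $1$ and
\[
vw=F(v,w,\cdot),\qquad v\phi=\phi v=\phi(v)\,\omega\qquad(v,w\in V,\ \phi\in V^*).
\]
It is commutative. It is associative, because the only case to check is $(uv)w=F(u,v,w)\,\omega=u(vw)$. The coefficient of $\omega$ in a product defines a nondegenerate $G$-invariant pairing on $A$. This algebra is classical: it is the form taken by the even cohomology of a closed oriented $6$-manifold, as in \cite{Wal66}.

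\begin{definition}
A \emph{dual pair} in a vector space $V$ consists of subspaces $U\subseteq V$ and $U'\subseteq V^*$ for which the evaluation pairing $U'\times U\to\CC$ is perfect. Dual pairs are ordered by inclusion of both members. Let $\mP(V,F)$ be the poset of dual pairs of $G$-submodules such that $F(U,U,\cdot)\subseteq U'$.
\end{definition}

\begin{lemma}\label{lem:graded}
The graded $G$-stable nondegenerate unital subalgebras of $A$ are exactly the subspaces $\CC1\oplus U\oplus U'\oplus\CC\omega$ with $(U,U')\in\mP(V,F)$.
\end{lemma}

\begin{proof}
The pairing matches $A_0$ with $A_6$, and $A_2$ with $A_4$. So a graded subspace containing $1$ is nondegenerate if and only if it contains $\omega$ and its components $U,U'$ of degrees $2,4$ form a dual pair. It is then a subalgebra if and only if $UU\subseteq U'$.
\end{proof}

\section{Connectedness}\label{sec:conn}

\begin{definition}
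For a finite group $G$, let $\mC_G$ be the category of $\ZZ/8$-graded $G$-modules equipped with two $G$-linear operators $\partial_1,\partial_2$ of degree $3$ such that
\[
\partial_1^2=\partial_2^2=\partial_1\partial_2+\partial_2\partial_1=0 .
\]
Morphisms preserve all of this structure. The tensor product and the symmetry follow the sign rule:
\[
\partial_j(x\otimes y)=\partial_jx\otimes y+(-1)^{\deg x}x\otimes\partial_jy,\qquad x\otimes y\mapsto(-1)^{\deg x\deg y}\,y\otimes x .
\]
\end{definition}

This is the category of modules over a triangular Hopf algebra of dimension $32|G|$, of the kind studied in \cite{AEG01}. It is therefore a finite symmetric tensor category, and its Frobenius--Perron dimensions are the dimensions of the underlying vector spaces.

Let $\Lambda$ be the exterior algebra on two generators $\xi_1,\xi_2$ of degree $5\equiv-3$, with trivial $G$-action and $\partial_j=\partial/\partial\xi_j$. Let $A$ be as in \S\ref{sub:A}, with $\partial_j=0$. Both are commutative algebras in $\mC_G$, hence so is
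\[
X(V,F):=\Lambda\otimes A .
\]
Let $\epsilon$ be the linear form on $X(V,F)$ given by the coefficient of $\xi_1\xi_2\omega$.

\begin{proposition}\label{prop:conn}
The algebra $X=X(V,F)$, with the form $\epsilon$, is a connected commutative Frobenius algebra in $\mC_G$. Its Frobenius subalgebras are exactly the subobjects
\[
\Lambda\otimes(\CC1\oplus U\oplus U'\oplus\CC\omega),\qquad (U,U')\in\mP(V,F).
\]
In particular, its Frobenius subalgebra poset is isomorphic to $\mP(V,F)$.
\end{proposition}

\begin{proof}
The components of $X$ of degrees $0$, $3$ and $5$ are
\[
X_0=\langle 1,\ \xi_1\xi_2\omega\rangle,\qquad X_3=\langle\xi_1\omega,\ \xi_2\omega\rangle,\qquad X_5=\langle\xi_1,\ \xi_2\rangle .
\]
The form $\epsilon$ is $G$-invariant, is supported in degree $0$, and vanishes on the image of each $\partial_j$. So it is a morphism $X\to\one$. Its pairing is the tensor product of nondegenerate pairings on $\Lambda$ and $A$, so $X$ is Frobenius. A morphism $\one\to X$ is an invariant element of $X_0$ killed by $\partial_1$ and $\partial_2$. Since $\partial_1(\xi_1\xi_2\omega)=\xi_2\omega\neq0$, it is a multiple of $1$. Thus $X$ is connected.

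Let $Y$ be a nondegenerate unital subalgebra of $X$ in $\mC_G$. The unit pairs nontrivially with some element of $Y_0$, while $\epsilon(1)=0$. Hence $Y_0=X_0$. Applying $\partial_1$ and $\partial_2$ gives $Y_3=X_3$. The pairing between $Y_3$ and $Y_5$ is perfect, so $Y_5=X_5$, that is, $\xi_1,\xi_2\in Y$.

It follows that $Y$ is stable under the $\partial_j$ and under multiplication by the $\xi_j$. These four operators generate $\End_\CC(\Lambda)\otimes\id_A$. Therefore $Y=\Lambda\otimes B$, where $B=Y\cap A$ is a $G$-stable unital subalgebra of $A$. It is graded, because $0,2,4,6$ are distinct modulo $8$, and it is nondegenerate because $Y$ is. Conversely, every such $B$ gives a nondegenerate unital subalgebra $\Lambda\otimes B$ in $\mC_G$. Now apply Lemmas~\ref{lem:nondeg} and~\ref{lem:graded}.
\end{proof}

\section{Cubic systems}\label{sec:cubic}

A single cubic form leaves too many dual pairs. The role of the group $G$ is to let us impose several cubic forms at once, and to require the subspaces to respect a given decomposition.

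\begin{definition}
A \emph{cubic system} consists of a vector space with a finite decomposition $M=\bigoplus_{\alpha\in T}M_\alpha$, and homogeneous cubic polynomials $f_1,\dots,f_r$ on $M$. A \emph{solution} is a family of dual pairs $(N_\alpha,N'_\alpha)$ in the $M_\alpha$ such that, with $N=\bigoplus N_\alpha$ and $N'=\bigoplus N'_\alpha$, the differentials satisfy
\[
(df_j)_u\in N'\qquad\text{for all }u\in N\text{ and all }j .
\]
Solutions are ordered by inclusion.
\end{definition}

\begin{lemma}\label{lem:G1}
For every finite set $T$, there are a finite group $G_1$, pairwise nonisomorphic irreducible $G_1$-modules $(S_\alpha)_{\alpha\in T}$, and an invariant symmetric trilinear form $\psi$ on $\bigoplus S_\alpha$ whose restriction to every $S_\alpha\times S_\beta\times S_\gamma$ is nonzero.
\end{lemma}

\begin{proof}
Let $n=|T|$, and choose distinct integers $n_\alpha\in[n,2n]$. The group $G_1=\{\pm1\}^{6n}\rtimes\mathfrak S_{6n}$ acts on the functions on the cube $\{\pm1\}^{6n}$. Let $S_\alpha$ be the span of the monomials $z_I=\prod_{i\in I}z_i$ with $|I|=2n_\alpha$. Distinct monomials afford distinct characters of $\{\pm1\}^{6n}$, and $\mathfrak S_{6n}$ permutes those of a given degree transitively. So the $S_\alpha$ are irreducible and pairwise nonisomorphic.

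Let $\psi$ be the average over the cube of the product of three functions. Given $\alpha,\beta,\gamma$, choose disjoint sets $I,J,K$ of sizes
\[
n_\alpha+n_\beta-n_\gamma,\qquad n_\beta+n_\gamma-n_\alpha,\qquad n_\gamma+n_\alpha-n_\beta .
\]
This is possible because these numbers are nonnegative, with sum at most $6n$. Then $z_{I\cup K}\in S_\alpha$, $z_{I\cup J}\in S_\beta$ and $z_{J\cup K}\in S_\gamma$ have product $1$.
\end{proof}

\begin{lemma}\label{lem:G2}
For every $r$, there is a finite group $G_2$ with an irreducible module $W$ carrying $r$ linearly independent invariant symmetric trilinear forms $w_1,\dots,w_r$.
\end{lemma}

\begin{proof}
Take a prime $\ell\ge6r+2$ and $G_2=\FF_\ell\rtimes\FF_\ell^\times$. Let $W$ be the space of functions on $\FF_\ell$ with sum zero. It has a basis of additive characters $(e_x)_{x\in\FF_\ell^\times}$, which the dilations permute transitively, so it is irreducible. There are $(\ell-1)(\ell-2)$ triples $(x,y,z)$ of nonzero elements with $x+y+z=0$. The group $\FF_\ell^\times\times\mathfrak S_3$ has at least $(\ell-2)/6\ge r$ orbits on them. The indicator function of an orbit defines an invariant symmetric trilinear form in the basis $(e_x)$, and these forms have disjoint supports.
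\end{proof}

\begin{proposition}\label{prop:system}
The solution poset of any cubic system is isomorphic to $\mP(V,F)$ for some $(G,V,F)$. It is therefore the Frobenius subalgebra poset of a connected commutative Frobenius algebra in $\mC_G$.
\end{proposition}

\begin{proof}
With the notation of Lemmas~\ref{lem:G1} and~\ref{lem:G2}, let $G=G_1\times G_2$ and $R_\alpha=S_\alpha\otimes W$. These $G$-modules are irreducible and pairwise nonisomorphic. Let $\tilde f_j$ be the symmetric trilinear form with $\tilde f_j(u,u,u)=f_j(u)$. Put
\[
V=\bigoplus_{\alpha\in T}R_\alpha\otimes M_\alpha,\qquad F=\sum_{j=1}^r\psi\otimes w_j\otimes\tilde f_j ,
\]
where $F$ is restricted to $V$ from $(\bigoplus S_\alpha)\otimes W\otimes M$. It is symmetric and $G$-invariant.

By Schur's lemma, the dual pairs of $G$-submodules in $V$ are exactly the pairs
\[
U=\bigoplus R_\alpha\otimes N_\alpha,\qquad U'=\bigoplus R_\alpha^*\otimes N'_\alpha ,
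\]
where each $(N_\alpha,N'_\alpha)$ is a dual pair in $M_\alpha$. Let $K_\gamma\subseteq M_\gamma$ be the annihilator of $N'_\gamma$. The inclusion $F(U,U,\cdot)\subseteq U'$ means that for all $\alpha,\beta,\gamma$ and all $u\in N_\alpha$, $v\in N_\beta$, $k\in K_\gamma$,
\[
\psi|_{S_\alpha\times S_\beta\times S_\gamma}\otimes\sum_j\tilde f_j(u,v,k)\,w_j=0 .
\]
The first factor is nonzero and the $w_j$ are linearly independent. So the condition is that $\tilde f_j(N,N,\cdot)\subseteq N'$ for every $j$. Since $(df_j)_u=3\tilde f_j(u,u,\cdot)$, polarization shows that this is the definition of a solution. The last sentence follows from Proposition~\ref{prop:conn}.
\end{proof}

\begin{definition}
A \emph{switch} is an index $a\in T$ with $M_a=\CC$. We write $y_a$ for its coordinate. There are two dual pairs in $M_a$: the switch is \emph{off} for $(0,0)$ and \emph{on} for $(M_a,M_a^*)$.
\end{definition}

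\begin{lemma}\label{lem:rules}
Let $a,b,c$ be distinct switches, and let $t$ be another index. Let $\lambda$ be a linear form and $h$ a quadratic form on $M_t$. The following cubics impose exactly the following conditions.
\begin{enumerate}
\item $y_a^2y_b$: if $a$ is on, then $b$ is on.
\item $y_ay_by_c$: if two of $a,b,c$ are on, then so is the third.
\item $y_a^2\lambda$: if $a$ is on, then $\lambda\in N'_t$.
\item $y_ah$: if $a$ is off, then $h$ vanishes on $N_t$; if $a$ is on, then $dh_u\in N'_t$ for all $u\in N_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $df_u\in N'$ can be checked on each $M_\alpha$ separately, and the components of $u\in N$ vary independently. For $y_ah$, the two components of the differential are $h(u)\,y_a$ and $y_a(u)\,dh_u$, which gives (4). For $y_a^2\lambda$, they are $2y_a(u)\lambda(u)\,y_a$, which always lies in $N'_a$, and $y_a(u)^2\lambda$. This gives (3), and also (1) with $\lambda=y_b$. For (2), the component along $M_c$ is $y_a(u)y_b(u)\,y_c$, and the others are symmetric.
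\end{proof}

\section{Watatani's realization problem in tensor categories}\label{sec:real}

\subsection{Lattices}

\begin{theorem}\label{thm:lattice}
Every finite lattice is the Frobenius subalgebra poset of a connected commutative Frobenius algebra in a finite symmetric tensor category over $\CC$. The algebra can be chosen so that this lattice is coherent.
\end{theorem}

\begin{proof}
Let $L$ be a finite lattice with least element $0$. Take one switch for each element of $L\setminus\{0\}$, and the cubics
\[
y_a^2y_b\quad(0<b<a),\qquad y_ay_by_{a\vee b}\quad(a,b\text{ incomparable}).
\]
Let $I$ consist of $0$ and of the switches that are on. By Lemma~\ref{lem:rules}, the first family says that $I$ is closed downwards. Given this, the second says that $I$ is closed under joins. So the solutions are the ideals of $L$, that is, the intervals $[0,p]$ with $p\in L$. Proposition~\ref{prop:system} yields an algebra $X$ whose Frobenius subalgebra poset is $L$.

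The subalgebra corresponding to $p$ is
\[
Y_p=\Lambda\otimes(\CC1\oplus\CC\omega)\ \oplus\bigoplus_{0<a\le p}\Lambda\otimes(R_a\oplus R_a^*).
\]
The summands are nondegenerate and mutually orthogonal. Hence $Y_p+Y_q$ is nondegenerate and $Y_p\cap Y_q=Y_{p\wedge q}$, which proves coherence.
\end{proof}

\subsection{Posets}

The conditions used so far are preserved by intersections, so they produce only lattices. For an arbitrary poset we also need a disjunction, in which one switch forces at least one of two others. It must be imposed without creating additional solutions.

\begin{lemma}\label{lem:or}
Let $a,b,c,d$ be distinct switches. Suppose that $d$ is on exactly when $a$ and $b$ both are, and that $c$ is on whenever $a$ or $b$ is. Let $M_t=\CC^2$, with basis $e_1,e_2$ and coordinates $x_1,x_2$. Put
\[
s=x_1+x_2,\qquad h_1=x_1^2+2x_1x_2,\qquad h_2=x_2^2+2x_1x_2,
\]
and consider the four cubics
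\begin{equation}\label{eq:or}
y_ah_1,\qquad y_bh_2,\qquad y_c^2s,\qquad y_d^2x_1 .
\end{equation}
If $c$ is on while $a$ and $b$ are off, then no dual pair $(N_t,N'_t)$ satisfies their conditions. In every other case exactly one does, namely
\[
(0,0),\qquad(\CC e_1,\CC s),\qquad(\CC e_2,\CC s),\qquad(M_t,M_t^*),
\]
according as neither, only $a$, only $b$, or both of $a,b$ are on.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:rules} throughout.

Suppose that $a$ and $b$ are off. Then $h_1$ and $h_2$ vanish on $N_t$. At a common zero we have $x_1=\pm x_2$, so $h_1$ equals $3x_1^2$ or $-x_1^2$, and the point is the origin. Thus $N_t=0$ and $N'_t=0$. This pair satisfies the conditions if and only if $c$ is off.

Suppose that $a$ is on and $b$ is off. Then $c$ is on and $d$ is off. Since $s\in N'_t$, we have $N_t\ne0$. Since $h_2$ vanishes on $N_t$, it is a line $\CC u$, and so $N'_t=\CC s$. The form
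\[
(dh_1)_u=2(u_1+u_2)\,x_1+2u_1\,x_2
\]
lies in $\CC s$ if and only if $u_2=0$. Hence $N_t=\CC e_1$. This choice works, because $h_2(e_1)=0$ and $s(e_1)=1$. The case where only $b$ is on is symmetric.

If $a$ and $b$ are on, then $N'_t$ contains $s$ and $x_1$. So the pair is $(M_t,M_t^*)$, and it satisfies all the conditions.
\end{proof}

We combine this lemma with Birkhoff's duality between finite posets and finite distributive lattices \cite{Bir37}.

\begin{theorem}\label{thm:poset}
Every finite bounded poset is the Frobenius subalgebra poset of a connected commutative Frobenius algebra in a finite symmetric tensor category over $\CC$.
\end{theorem}

\begin{proof}
Let $\Pi$ be a finite poset with least element $0$ and greatest element $1$. Let $\mU$ be the set of upward closed subsets of $\Pi$ that contain $1$ and not $0$. It is closed under union and intersection.

Take one switch for each $a\in\mU$, and the cubics $y_a^2y_b$ for $a\subsetneq b$. For each unordered pair $t=\{a,b\}$ of incomparable members of $\mU$, add the cubic $y_ay_by_{a\cap b}$, a plane $M_t$, and the cubics \eqref{eq:or} with $c=a\cup b$ and $d=a\cap b$.

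Let $I\subseteq\mU$ be the set of switches that are on. By Lemma~\ref{lem:rules}, the cubics involving only switches say that
\begin{enumerate}
\item[(i)] $I$ is closed upwards in $\mU$, and closed under pairwise intersection.
\end{enumerate}
This gives the hypotheses of Lemma~\ref{lem:or} for every $t$. By that lemma, $I$ extends to a solution if and only if
\begin{enumerate}
\item[(ii)] for all $a,b\in\mU$ with $a\cup b\in I$, at least one of $a,b$ lies in $I$.
\end{enumerate}
(For comparable $a,b$, condition (ii) is automatic.) Moreover, the extension is unique, and the dual pairs listed in Lemma~\ref{lem:or} increase with $I$. So the solution poset is the set of all $I$ satisfying (i) and (ii), ordered by inclusion.

For $p\in\Pi$, the set $I_p=\{a\in\mU: p\in a\}$ satisfies (i) and (ii). Conversely, let $I$ satisfy them. If $I$ is empty, then $I=I_0$. Otherwise it has a least member $w$, by (i). The set $w$ is the union of the intervals $[p,1]$ with $p\in w$, all of which belong to $\mU$. By (ii), one of them lies in $I$, and it equals $w$ by minimality. Then $I=I_p$ by (i).

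Finally, $p\le q$ implies $I_p\subseteq I_q$. The converse is clear for $p=0$, and follows from $[p,1]\in I_p$ for $p\ne0$. The solution poset is thus isomorphic to $\Pi$, and Proposition~\ref{prop:system} completes the proof.
\end{proof}

\begin{example}
Let $\Pi$ have six elements $0<p_1,p_2<q_1,q_2<1$. Theorem~\ref{thm:poset} gives a connected Frobenius algebra with exactly six Frobenius subalgebras, two of which have no meet.
\end{example}

\begin{corollary}\label{cor:fusion}
Every finite bounded poset is the Frobenius subalgebra poset of a commutative Frobenius algebra $A$ with $\dim\Hom(\one,A)=2$ in the representation category of a finite group.
\end{corollary}

\begin{proof}
By the preceding proof, the poset is of the form $\mP(V,F)$. Let a generator of $\ZZ/3$ act on the algebra $A$ of \S\ref{sub:A} by $e^{2\pi ij/3}$ on $A_{2j}$. Then $A$ is a Frobenius algebra in $\Rep(G\times\ZZ/3)$, with invariants $\CC1\oplus\CC\omega$. A nondegenerate unital subalgebra contains both of these invariants, so it is graded. Lemmas~\ref{lem:nondeg} and~\ref{lem:graded} apply.
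\end{proof}

Theorem~\ref{thm:lattice} keeps connectedness and Corollary~\ref{cor:fusion} keeps semisimplicity. Our method does not keep both, and Watatani's original problem asks for unitarity in addition.

\begin{question}\label{qu:semisimple}
Is every finite lattice the Frobenius subalgebra lattice of a connected Frobenius algebra in a semisimple tensor category?
\end{question}

\section{Other examples}\label{sec:other}

This section treats infinite posets.

\begin{theorem}\label{thm:variety}
Let $Z\subseteq\PP(E)$ be the common zero set of quadratic forms $h_1,\dots,h_r$ on a vector space $E$. There is a connected commutative Frobenius algebra in a finite symmetric tensor category whose poset of proper Frobenius subalgebras is isomorphic to the poset of idempotents $e\in\End_\CC(E)$ with $\PP(eE)\subseteq Z$.
\end{theorem}

\begin{proof}
Take $M_t=E$, with coordinates $x_k$, one switch $a$, and the cubics $y_ah_j$ and $y_a^2x_k$. We apply Lemma~\ref{lem:rules}. If $a$ is on, then $N'_t=E^*$, and we obtain the greatest solution. If $a$ is off, the only condition is that every $h_j$ vanishes on $N_t$. A dual pair $(N_t,N'_t)$ amounts to the idempotent with image $N_t$ whose kernel is the annihilator of $N'_t$, and this correspondence is an isomorphism of posets. Now apply Proposition~\ref{prop:system}.
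\end{proof}

\begin{corollary}\label{cor:variety}
For every nonempty complex projective variety $Z$, there is a connected commutative Frobenius algebra $X$ in a finite symmetric tensor category such that the atoms of its Frobenius subalgebra poset, viewed as idempotents in $\End(X)$, form an affine bundle over $Z$.
\end{corollary}

\begin{proof}
After a Veronese embedding, $Z$ is cut out by quadrics \cite[Lecture 2]{Har92}. In Theorem~\ref{thm:variety}, the atoms correspond to the idempotents $e$ of rank one with image in $Z$. By Proposition~\ref{prop:conn}, $b_Y$ is an injective affine function of $e$. Finally, the idempotents with a given image $z\in Z$ are parametrized by the affine space of hyperplanes not containing $z$.
\end{proof}

\begin{example}\label{ex:small}
Take $G$ trivial, $V=\CC^2$ and $F=0$, so that $X=X(V,0)$ has dimension $24$. For real $\tau$, the lines spanned by $e_1+\tau e_2$ and $x_1+\tau x_2$ form a dual pair, and so define a Frobenius subalgebra $Y_\tau$. For $\tau\ne\tau'$, the intersection $Y_\tau\cap Y_{\tau'}$ is the least Frobenius subalgebra, and $Y_\tau+Y_{\tau'}=X$. Together with these two, the $Y_\tau$ form an uncountable coherent sublattice.
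\end{example}

\section{Quantum arithmetic}\label{sec:QA}

Write $|X|$ for the Frobenius--Perron dimension. The statements considered here are put forward in \cite[\S 13]{GP25} as conjectural or speculative.

\subsection{Ore's and Lagrange's theorems}

It is proposed in \cite[\S 13.1]{GP25} that if the Frobenius subalgebra poset of a connected Frobenius algebra $X$ is a finite distributive lattice, then some minimal idempotent of $\End(X)$ lies under no $b_Y$ other than $\id_X$. It is proposed in \cite[\S 13.5]{GP25} that $|X|/|Y|$ is an algebraic integer for every Frobenius subalgebra $Y$, when $X$ has finite depth (as is automatic in a finite tensor category).

\begin{proposition}
Both statements fail for a connected commutative Frobenius algebra in a finite symmetric tensor category.
\end{proposition}

\begin{proof}
Let $G=(\ZZ/2)^2$, let $V=\chi_1\oplus\chi_2$ be the sum of two distinct nontrivial characters, and let $X=X(V,0)$. The projections $z_0,z_1,z_2$ onto the $G$-isotypic components of types $1,\chi_1,\chi_2$ are central in $\End(X)$. Each has rank $8$, and their sum is $\id_X$. By Proposition~\ref{prop:conn}, the idempotents $b_Y$ are
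\[
z_0,\qquad z_0+z_1,\qquad z_0+z_2,\qquad\id_X,
\]
and they form a Boolean lattice. A minimal idempotent lies under one of the $z_j$, hence under a proper $b_Y$. The two atoms satisfy $|X|/|Y|=3/2$.
\end{proof}

\subsection{Riemann hypothesis}

For a connected Frobenius algebra $X$ of finite depth, let $\sigma(X)$ be the sum of the \emph{distinct} numbers $|Y|$, as $Y$ runs over its Frobenius subalgebras. By analogy with Robin's criterion \cite{Rob84}, the hypothesis $(\mathrm{RH}_d)$ of \cite[\S 13.5]{GP25} asserts in particular that
\begin{equation}\label{eq:RH}
\limsup_{|X|\to\infty}\frac{\sigma(X)}{|X|\log\log|X|}<\infty,
\end{equation}
where $X$ ranges over the connected Frobenius algebras of depth $d$.

We only need algebras $X=S\otimes S^*$, where $S$ is a selfdual simple object of a fusion category. These are connected Frobenius algebras \cite[\S 2]{GP25}. The depth of $X$ is the largest $n$ such that $S^{\otimes n}$ has a simple summand that occurs in no smaller power of the same parity. In a Deligne product, the simple summands of $(S_1\boxtimes S_2)^{\otimes n}$ are the products of those of $S_1^{\otimes n}$ and $S_2^{\otimes n}$. So the depth of a product is the maximum of the depths.

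We write $V_0,\dots,V_k$ for the simple objects of the unitary fusion category $\mathrm{SU}(2)_k$. The algebra $D_d=V_1\otimes V_1^*$ in $\mathrm{SU}(2)_d$ has depth $d$.

\begin{lemma}\label{lem:sigma}
Let $X_1,\dots,X_r$ be algebras of the above form and of depth at most $d$, with Frobenius subalgebras $Y_j\subseteq X_j$. Suppose that the numbers $q_j=|X_j|/|Y_j|$ are multiplicatively independent. Then $X=D_d\boxtimes X_1\boxtimes\dots\boxtimes X_r$ has depth $d$, and
\[
\frac{\sigma(X)}{|X|}\ge\prod_{j=1}^r\Big(1+\frac1{q_j}\Big).
\]
\end{lemma}

\begin{proof}
For a subset $J$ of the indices, replace $X_j$ by $Y_j$ for all $j\in J$. This gives a Frobenius subalgebra of dimension $|X|\prod_{j\in J}q_j^{-1}$. These $2^r$ numbers are distinct, and we sum them.
\end{proof}

\begin{theorem}\label{thm:RH}
The hypothesis $(\mathrm{RH}_d)$ is false in fusion categories for every $d\ge3$, and false for irreducible subfactors for every $d\ge4$. More precisely, there are a constant $c>0$ depending on $d$, and connected Frobenius algebras $X$ of depth $d$ with $|X|$ arbitrarily large, such that:
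\begin{enumerate}
\item for $d\ge3$, $X$ lies in a fusion category and $\sigma(X)\ge c\,|X|\log|X|/\log\log|X|$;
\item for $d\ge4$, $X$ comes from a subfactor and $\sigma(X)\ge c\,|X|(\log\log|X|)^{\pi^2/6}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Danylo Radchenko and Campbell Wheeler \cite[Corollary 6]{RW26} proved that for every $n\ge1$ there is a complex fusion category whose simple objects are invertible objects $g\in\ZZ/n$ and one more object $\rho$, with
\[
\rho\otimes\rho\simeq n\rho\oplus\bigoplus_{g}g .
\]
Let $X_n=\rho\otimes\rho^*$. Both $\rho^{\otimes2}$ and $\rho^{\otimes3}$ contain every simple object, so $X_n$ has depth at most $3$. The sum $Y_n$ of its invertible summands is a unital subalgebra, and it is orthogonal to $n\rho$ on both sides. By Lemma~\ref{lem:nondeg}(1), it is a Frobenius subalgebra. The ratio $q_n=|X_n|/|Y_n|=1+|\rho|$ satisfies
\[
q_n+q_n^{-1}=n+2 .
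\]
Thus the $q_n$ are exactly the real quadratic units of norm one that exceed $1$, and $n+1<q_n<n+2$.

Call $n$ \emph{primitive} if $q_n$ is not a proper power of some $q_m$. The positive units of norm one in a real quadratic field form a cyclic group, so distinct primitive $n$ give distinct fields $\QQ(q_n)$. The corresponding $q_n$ are multiplicatively independent. Indeed, given a relation $\prod q_n^{a_n}=1$, take the norm from the compositum of these fields to $\QQ(q_m)$. For $n\ne m$, the conjugates of $q_n$ over $\QQ(q_m)$ are $q_n$ and $q_n^{-1}$, so its norm is $1$. Hence $a_m=0$.

If $n\le T$ is not primitive, then $q_n=q_m^j$ with $m\le\sqrt{T+2}$ and $j\le\log_2(T+2)$. There are $O(\sqrt T\log T)$ such $n$, so the sum of the reciprocals of all nonprimitive $n$ converges. Apply Lemma~\ref{lem:sigma} to the primitive $n\le T$. We obtain an algebra $X$ of depth $d$ with
\[
\frac{\sigma(X)}{|X|}\ge c_1\prod_{n\le T}\Big(1+\frac1{n+2}\Big)\ge c_2T,\qquad\log|X|=O(T\log T),
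\]
for constants $c_1,c_2>0$. As $|X|\to\infty$ with $T$, this proves (1).

(2) Let $p\ge7$ be prime, let $k=p-2$, and let $j$ be an integer with $k/3\le j\le k/2$. In $\mathrm{SU}(2)_k$, put $X_{p,j}=V_j\otimes V_j^*$ and $Y_{p,j}=\one$. We have $V_j^{\otimes2}\simeq V_0\oplus V_2\oplus\dots\oplus V_{2j}$. For $0\le l\le k$ with $l\equiv j\pmod2$, the product $V_l\otimes V_j$ contains $V_{|l-j|}$, and $|l-j|\le2j$. By Frobenius reciprocity, $V_j^{\otimes3}$ contains every such $V_l$. Then $V_j^{\otimes4}$ contains every $V_l$ with $l$ even, so $X_{p,j}$ has depth at most $4$. Its dimension is
\[
q_{p,j}=\frac{\sin^2((j+1)\pi/p)}{\sin^2(\pi/p)}\le\frac1{\sin^2(\pi/p)} .
\]

For a fixed $p$, the cyclotomic units $\sin(a\pi/p)/\sin(\pi/p)$ with $1<a<p/2$ are multiplicatively independent \cite[Lemma 8.1 and Theorem 8.2]{Was97}. The $p$-th cyclotomic field meets the compositum of those for the other primes in $\QQ$, and the only positive rational unit is $1$. So all the $q_{p,j}$ together are multiplicatively independent.

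For each $p$ there are $p/6+O(1)$ values of $j$. Apply Lemma~\ref{lem:sigma} to all pairs $(p,j)$ with $p\le T$. By Mertens' theorem,
\[
\log\frac{\sigma(X)}{|X|}\ \ge\ \sum_{7\le p\le T}\Big(\frac{\pi^2}{6p}+O(p^{-2})\Big)=\frac{\pi^2}6\log\log T+O(1).
\]
On the other hand $\log|X|=O(T^2\log T)$, so $\log\log|X|=O(\log T)$. This gives the inequality in (2). The algebra $X$ comes from a tensor product of Jones--Wenzl subfactors \cite{Wen88}, and the subalgebras we counted come from intermediate subfactors.

Since $\pi^2/6>1$, both inequalities contradict \eqref{eq:RH}.
\end{proof}

Theorem~\ref{thm:RH} says nothing about depth two, which is the case related to the classical Riemann hypothesis in \cite[\S 13.5]{GP25}.

\begin{thebibliography}{EGNO15}

\bibitem[AEG01]{AEG01} N. Andruskiewitsch, P. Etingof, S. Gelaki, \emph{Triangular Hopf algebras with the Chevalley property}, Michigan Math. J. 49 (2001).

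\bibitem[Asc08]{Asc08} M. Aschbacher, \emph{On intervals in subgroup lattices of finite groups}, J. Amer. Math. Soc. 21 (2008).

\bibitem[AGP26]{AGP26} T. A. Azzouz, M. Ghosh, S. Palcoux, \emph{Local Ocneanu rigidity for separable algebra objects}, arXiv:2609.10440.

\bibitem[Bir37]{Bir37} G. Birkhoff, \emph{Rings of sets}, Duke Math. J. 3 (1937).

\bibitem[EGNO15]{EGNO15} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor Categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[GP25]{GP25} M. Ghosh, S. Palcoux, \emph{Frobenius subalgebra lattices in tensor categories}, arXiv:2502.19876.

\bibitem[Har92]{Har92} J. Harris, \emph{Algebraic Geometry: A First Course}, Grad. Texts in Math. 133, Springer, 1992.

\bibitem[Jon83]{Jon83} V. F. R. Jones, \emph{Index for subfactors}, Invent. Math. 72 (1983).

\bibitem[OAI26]{OAI26} OpenAI, \emph{A negative solution to the finite lattice representation problem}, preprint (2026), github.com/openai/math.

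\bibitem[PP80]{PP80} P. P. P\'alfy, P. Pudl\'ak, \emph{Congruence lattices of finite algebras and intervals in subgroup lattices of finite groups}, Algebra Universalis 11 (1980).

\bibitem[RW26]{RW26} D. Radchenko, C. Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem[Rob84]{Rob84} G. Robin, \emph{Grandes valeurs de la fonction somme des diviseurs et hypoth\`ese de Riemann}, J. Math. Pures Appl. 63 (1984).

\bibitem[Wal66]{Wal66} C. T. C. Wall, \emph{Classification problems in differential topology. V. On certain 6-manifolds}, Invent. Math. 1 (1966).

\bibitem[Was97]{Was97} L. C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Grad. Texts in Math. 83, Springer, 1997.

\bibitem[Wat96]{Wat96} Y. Watatani, \emph{Lattices of intermediate subfactors}, J. Funct. Anal. 140 (1996).

\bibitem[Wen88]{Wen88} H. Wenzl, \emph{Hecke algebras of type $A_n$ and subfactors}, Invent. Math. 92 (1988).

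\bibitem[Xu09]{Xu09} F. Xu, \emph{On representing some lattices as lattices of intermediate subfactors of finite index}, Adv. Math. 220 (2009).

\end{thebibliography}

\end{document}
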